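\documentclass[a4paper,abstract=true]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Mtwo}{\mathbb{M}^{(2)}}
\newcommand{\Mf}{\mathcal{M}_f}
\newcommand{\Cb}{\mathcal{C}_b}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\dGP}{d_{\mathrm{2GP}}}
\newcommand{\tw}{\tau_{2Gw}}
\newcommand{\tp}{\tau_{2GP}}
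\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\DeclareMathOperator{\supp}{supp}

\title{A sampling proof that the two-level Gromov-weak topology is Polish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A metric two-level measure space (m2m space) is a Polish metric space
  $X$ that carries a measure $\nu\in\Mf(\Mf(X))$. Meizis proved that the
  two-level Gromov-weak topology on m2m spaces, which is generated by
  sampling test functions, is induced by a complete and separable metric.
  We give a short, self-contained proof of this theorem in its full
  generality.

  The distance between a measure and a Poisson sample from it is
  controlled by the distance between two independent samples, and the
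  latter can be expressed through the test functions. Using this once on
  each level, we see directly that metric balls are open in the two-level
  Gromov-weak topology. No compactness criterion for m2m spaces is needed,
  and the reconstruction theorem becomes a consequence.
\end{abstract}

\paragraph{Keywords:} metric two-level measure spaces, two-level
Gromov-weak topology, Gromov-Prokhorov metric, Poisson sampling,
symmetrization

\paragraph{AMS MSC 2010:} Primary 60B10; Secondary 60B05

\tableofcontents

\section{Introduction}

A metric measure space (mm space) consists of a complete separable metric
space and a finite Borel measure on it. Two such spaces can be compared in
two ways. One can sample points from each and compare the laws of the
distance matrices, or one can embed both in a third space and compare the
measures there. The first way leads to the Gromov-weak topology and the
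second to the Gromov-Prokhorov metric. Building on \cite{Gro99}, Greven,
Pfaffelhuber and Winter \cite{GPW09} showed that for probability measures
the two lead to the same Polish topology.

To describe genealogies of hierarchical populations, such as parasites
living in hosts, Meizis \cite{Mei20} replaced the measure on $X$ by a
finite measure $\nu$ on the space $\Mf(X)$ of finite measures on $X$. The
triple $(X,r,\nu)$ is called a metric two-level measure space (m2m space);
see \cite{NTW22} for a later use of this notion. On the set $\Mtwo$ of
equivalence classes of m2m spaces he defined a set $\cT$ of test functions,
the topology $\tw$ generated by them, and the two-level Gromov-Prokhorov
distance $\dGP$. His main result is that $\cT$ separates points, that
$\dGP$ is a complete and separable metric, and that this metric induces
$\tw$ (\cite[Theorem~3.8, Proposition~4.6 and Theorem~8.1]{Mei20}).

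In this article we give a new proof of all three statements
(Theorem~\ref{th:main}). The hard part is to pass from the test functions
to the metric. In \cite{Mei20} this is done by compactness. The measure
$\nu$ is truncated so that its first moment measure becomes finite, compact
nets in $\Mtwo$ are characterized by the distance distribution and the
modulus of mass distribution of that measure, and the cluster points of a
net are identified by a reconstruction theorem. The one-level proofs in
\cite{GPW09} and \cite{Jan20} also combine a compactness criterion with a
reconstruction theorem. We use none of these tools. (The compactness and
tightness criteria of \cite{Mei20} have other applications, and we do not
reprove them.)

Let us explain the idea. Write $\rho$ for the Prokhorov metric truncated
at $1$, and $\mu^{(t)}$ for a Poisson sample of intensity $t\mu$ in which
every point has weight $1/t$. Test functions see the law of the sample, so
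it is natural to replace $\mu$ by $\mu^{(t)}$. The error
$\Ex\rho(\mu,\mu^{(t)})$ tends to $0$ as $t\to\infty$, but not uniformly
in the space: consider the uniform distribution on many points at mutual
distance $1$. However, if $\tilde\mu^{(t)}$ is a second, independent
sample, then
\begin{equation}\label{eq:intro}
  \Ex\rho(\mu,\mu^{(t)})\le
  \Ex\rho(\mu^{(t)},\tilde\mu^{(t)})+\sqrt{\mu(X)/t}.
\end{equation}
The right-hand side still tends to $0$, and it involves only the total mass
and the distances between sampled points. So the test functions control the
error bound as well as the sample. A function which has continuous
approximations with continuous error bounds tending pointwise to $0$ is
itself continuous. In this way we find that
$1\wedge\dGP(\cY,\cdot\,)$ is $\tw$-continuous for every $\cY\in\Mtwo$.

The ingredients of this argument have a history.
\begin{itemize}
  \item Gadgil and Krishnapur \cite{GK11} compare two fixed compact mm
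  spaces through their empirical measures. For compact mm spaces, Xu and Wu
  \cite[Theorem~4.2]{XW26} bound the Gromov-Wasserstein distance by a
  distance between the laws of the distance matrices plus the sampling
  errors of the two spaces. For graphons, sampling convergence implies
  metric convergence because the sampling error is uniformly small
  \cite{BCLSV08}.
  \item The second sample is the symmetrization device of Vapnik and
  Chervonenkis \cite{VC71}, and \eqref{eq:intro} is a version of their
  argument for the Prokhorov metric. Such two-sample comparisons are
  standard for Wasserstein distances (cf.\ \cite{BL19}). Poisson sample
  sizes are a standard tool as well (cf.\ \cite{VW96}).
\end{itemize}
What we add is the use of the two-sample bound as a \emph{continuous}
majorant of the sampling error, in place of uniformity or compactness. We
are not aware of this argument in the literature, even for one level.

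The two-level setting presents two obstacles, which are the ones singled
out in \cite{Mei20}. They are resolved as follows.
\begin{enumerate}
  \item It is not known in advance that $\tw$ is first countable. Our
  continuity criterion is valid in every topological space, so we need
  neither sequences nor nets for $\tw$.
  \item The first moment measure of $\nu$ may be infinite. All functions
  that we integrate against $\nu$ are bounded, so $\nu$ is never truncated.
  The masses enter through Poisson probabilities, which have just the form
  that is allowed in the test functions.
\end{enumerate}

\paragraph{Outline:}
\textit{Section~\ref{sec:prelim} fixes notation and lists the classical
  results that we use. Section~\ref{sec:m2m} recalls the test functions and
  puts them into a convenient form. Section~\ref{sec:metric} treats the
  metric $\dGP$ by the usual gluing arguments. The two-sample bound is
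  proved in Section~\ref{sec:sampling}. In Section~\ref{sec:equiv} we apply
  it to each of the two levels and obtain the theorem.}

\section{Preliminaries}\label{sec:prelim}

In this section we collect facts about finite measures and state an
elementary continuity criterion. A Polish metric space is a non-empty,
complete and separable metric space. We write $\N=\{1,2,\dots\}$,
$\N_0=\N\cup\{0\}$ and $\R_+=[0,\infty)$.

\subsection{Finite measures and the Prokhorov metric}

Let $(E,r)$ be a Polish metric space and let $\Mf(E)$ be the set of finite
Borel measures on $E$. The null measure is denoted by $o$. For
$\mu\in\Mf(E)$ put $\mass(\mu)=\mu(E)$ and $\bar\mu=\mu/\mass(\mu)$, with
$\bar o=o$. Let $B(A,\eps)$ be the open $\eps$-neighborhood of a set $A$.
The Prokhorov distance $\dP(\mu,\eta)$ is the infimum of those $\eps>0$ for
which
\begin{equation}\label{eq:prok}
  \eta(A)\le\mu(B(A,\eps))+\eps
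  \quad\text{and}\quad
  \mu(A)\le\eta(B(A,\eps))+\eps
\end{equation}
hold for all closed $A\subset E$. We always equip $\Mf(E)$ with $\dP$, and
we abbreviate
\[
  \rho:=1\wedge\dP .
\]
For $t>0$, $k\in\N_0$ and $\bx\in E^k$ let
$\Xi_t(\bx):=\frac1t\sum_{j=1}^k\delta_{x_j}$, which is $o$ if $k=0$. It is
immediate from \eqref{eq:prok} that
\begin{equation}\label{eq:atoms}
  \dP(\Xi_t(\bx),\Xi_t(\by))\le\max_{j\le k}r(x_j,y_j)
  \qquad\text{for }\bx,\by\in E^k .
\end{equation}

Apart from basic measure theory and probability, we rely only on the
following classical results.
\begin{enumerate}[label=(C\arabic*)]
  \item\label{C1} $(\Mf(E),\dP)$ is a Polish metric space, its topology is
  that of weak convergence, and every convergent sequence in it is tight
  \cite{Pro56}.
  \item\label{C2} The product of two weakly convergent sequences of
  probability measures on Polish spaces converges weakly to the product of
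  the limits \cite[Theorem~2.8]{Bil99}.
  \item\label{C3} The empirical measures of an i.i.d.\ sequence in $E$
  almost surely converge weakly to the common law
  \cite[Theorem~11.4.1]{Dud02}.
  \item\label{C4} Every separable metric space embeds isometrically into
  $\mathcal{C}([0,1])$ \cite[Chapter~XI, \S8]{Ban32}.
\end{enumerate}

\subsection{Push-forward operators}

A measurable map $f\colon X\to Y$ between Polish metric spaces induces the
map $f_*\colon\Mf(X)\to\Mf(Y)$, $f_*\mu=\mu\circ f^{-1}$, and the two-level
push-forward $f_{**}:=(f_*)_*$.

\begin{lemma}[Push-forward under isometric embeddings]\label{lm:push}
  Let $\iota,\iota_1,\iota_2,\dots\colon X\to Y$ be isometric embeddings.
  \begin{enumerate}
    \item The maps $\iota_*$ and $\iota_{**}$ are isometric embeddings.
    \item If $\iota_n\to\iota$ pointwise, then $\iota_{n*}\to\iota_*$ and
    $\iota_{n**}\to\iota_{**}$ pointwise.
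  \end{enumerate}
\end{lemma}
\begin{proof}
  It suffices to prove the one-level statements and to apply them twice.
  For (1), regard $X$ as a closed subset of $Y$. If both measures are
  concentrated on $X$, then replacing $A$ by $A\cap X$ in \eqref{eq:prok}
  preserves the left-hand sides and does not increase the right-hand sides.
  Hence only closed subsets of $X$ matter. For (2), dominated convergence
  gives $\int u\circ\iota_n\dif\mu\to\int u\circ\iota\dif\mu$ for all
  $u\in\Cb(Y)$.
\end{proof}

Accordingly, for a non-empty closed set $S\subset X$ we regard $\Mf(S)$ as
a closed subspace of $\Mf(X)$, and likewise on the second level.

\subsection{The first moment measure}

For $\nu\in\Mf(\Mf(X))$ define the first moment measure and a damped
version of it by
\[
  M_\nu:=\int\mu\dif\nu(\mu),\qquad
  \widehat M_\nu:=\int\frac{\mu}{1+\mass(\mu)}\dif\nu(\mu).
\]
A Borel set is null for either of them if and only if it is null for
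$\nu$-almost every $\mu$. So they have the same support, and almost every
$\mu$ is concentrated on it. The measure $\widehat M_\nu$ is finite and
satisfies $\iota_*\widehat M_\nu=\widehat M_{\iota_{**}\nu}$ for isometric
embeddings $\iota$. It depends continuously on $\nu$, because
$\mu\mapsto\int u\dif\mu/(1+\mass(\mu))$ is bounded and continuous for
every $u\in\Cb(X)$.

\subsection{Continuity in topological spaces}

\begin{lemma}[Continuity criterion]\label{lm:squeeze}
  Consider real-valued functions on an arbitrary topological space.
  \begin{enumerate}
    \item If $|h-h_t|\le e_t$ for all $t\in\N$, where $h_t$ and $e_t$ are
    continuous and $e_t\to0$ pointwise, then $h$ is continuous.
    \item If $0\le u_j\le w_j$ are countably many continuous functions and
    $\sum_jw_j$ is finite and continuous, then $\sum_ju_j$ is continuous.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In (1) we have $h=\inf_t(h_t+e_t)=\sup_t(h_t-e_t)$, so $h$ is both upper
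  and lower semi-continuous. For (2), enumerate the terms and apply (1)
  with $h_t=\sum_{j\le t}u_j$ and $e_t=\sum_jw_j-\sum_{j\le t}w_j$.
\end{proof}

\section{M2m spaces and their test functions}\label{sec:m2m}

In this section we recall the definitions of \cite[Section~3]{Mei20}. We
then show that certain functions, which we call monomials, are continuous
in the two-level Gromov-weak topology.

\begin{definition}[M2m spaces]
  An \emph{m2m space} is a triple $\cX=(X,r,\nu)$, where $(X,r)$ is a
  Polish metric space and $\nu\in\Mf(\Mf(X))$. It is \emph{equivalent} to
  $\cY=(Y,d,\lambda)$ if $\lambda=f_{**}\nu$ for a measurable map
  $f\colon X\to Y$ that is isometric on $\supp M_\nu$. The set of
  equivalence classes is denoted by $\Mtwo$.
\end{definition}

In \cite{Mei20} the underlying set $X$ is required to lie in $\R^\N$. This
only serves to make $\Mtwo$ a set, and it can always be arranged by
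relabeling the points.

\begin{remark}[Invariant functions]\label{rm:inv}
  Let $S=\supp M_\nu$ if this set is non-empty, and let $S$ be any
  one-point subset of $X$ otherwise. Then $\nu$ can be regarded as a
  two-level measure on $S$. If $\cX$ is equivalent to $\cY$ by means of
  $f$, then the inclusion $S\to X$ and the restriction $f|_S$ are isometric
  embeddings that carry this measure to $\nu$ and to $\lambda$.

  Call a function of m2m spaces \emph{invariant} if it has the same value
  at $(X,r,\nu)$ and at $(Z,r_Z,\iota_{**}\nu)$ for every isometric
  embedding $\iota\colon X\to Z$. By the above, invariant functions are
  well defined on $\Mtwo$. The integrals against powers of $\nu$ or
  $\bar\nu$ that we regard as functions on $\Mtwo$ below are all invariant,
  by the transformation formula.
\end{remark}

For $\bmu\in\Mf(X)^m$ and $\bn\in\N_0^m$ we write
\[
  \mass(\bmu)=(\mass(\mu_1),\dots,\mass(\mu_m)),\qquad
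  |\bn|=\sum_{i=1}^mn_i,\qquad
  \bar\bmu^{\otimes\bn}=\bigotimes_{i=1}^m\bar\mu_i^{\otimes n_i}.
\]
The zeroth power of any measure, including $o$, is the unit mass on the
empty tuple. The distance matrix of $\bx\in X^k$ is
$R(\bx)=(r(x_i,x_j))_{i,j\le k}$.

\begin{definition}[Test functions and the two-level Gromov-weak topology]
  The set $\cT$ consists of the functions on $\Mtwo$ that map $(X,r,\nu)$
  to
  \begin{align}
    &\chi(\mass(\nu)),\tag{TF1}\label{TF1}\\
    &\chi(\mass(\nu))\int\psi(\mass(\bmu))\dif\bar\nu^{\otimes m}(\bmu),
      \quad\text{or}\tag{TF2}\label{TF2}\\
    &\chi(\mass(\nu))\int\psi(\mass(\bmu))\int\varphi\circ R
      \dif\bar\bmu^{\otimes\bn}\dif\bar\nu^{\otimes m}(\bmu).
      \tag{TF3}\label{TF3}
  \end{align}
  Here $m\in\N$, $\bn\in\N^m$, $\chi\in\Cb(\R_+)$, $\psi\in\Cb(\R_+^m)$ and
  $\varphi\in\Cb(\R_+^{|\bn|\times|\bn|})$. It is required that $\chi(0)=0$
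  and that $\psi$ vanishes on all vectors with a zero component. The
  \emph{two-level Gromov-weak topology} $\tw$ is the coarsest topology on
  $\Mtwo$ that makes all these functions continuous.
\end{definition}

We will work with functions of points and of measures that do not depend on
the surrounding space.

\begin{definition}[Point functions and measure functions]
  Let $k\in\N$.
  \begin{enumerate}
    \item A \emph{point function} $g$ of order $k$ gives, for every Polish
    metric space $X$, a continuous map $g\colon X^k\to[0,1]$, such that
    $g(\iota x_1,\dots,\iota x_k)=g(\bx)$ for all isometric embeddings
    $\iota$.
    \item A \emph{measure function} $F$ of order $k$ gives, for every
    Polish metric space $X$, a map $F\colon\Mf(X)^k\to[0,1]$ with
    \[
      |F(\bmu)-F(\bet)|\le\sum_{i=1}^k\rho(\mu_i,\eta_i),
    \]
    such that $F(\iota_*\mu_1,\dots,\iota_*\mu_k)=F(\bmu)$ for all
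    isometric embeddings $\iota$.
  \end{enumerate}
  In both cases a function of order $0$ is a constant in $[0,1]$.
\end{definition}

\begin{lemma}[Monomials are continuous]\label{lm:mono}
  The function $\cX\mapsto\mass(\nu)$ is $\tw$-continuous. So is every
  \emph{monomial}
  \[
    \cX\mapsto\int\prod_{i=1}^m\psi_i(\mass(\mu_i))
    \int g\dif\bar\bmu^{\otimes\bn}\dif\nu^{\otimes m}(\bmu),
  \]
  where $m\in\N$, $\bn\in\N_0^m$, $g$ is a point function of order $|\bn|$,
  and the functions $\psi_i\in\Cb(\R_+)$ satisfy $\psi_i(0)=0$ whenever
  $n_i\ge1$.
\end{lemma}
\begin{proof}
  For every $K>0$ the function $\mass(\nu)\wedge K$ is of the form
  \eqref{TF1}. Thus $\mass(\nu)$ is continuous.

  Suppose first that all $n_i$ are positive, and let $k=|\bn|$. For a
  matrix $D\in\R_+^{k\times k}$ put $\varphi(D):=g(D_1,\dots,D_k)$, where
  the rows $D_i$ are viewed as points of $(\R^k,\|\cdot\|_\infty)$. Then
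  $\varphi$ is bounded and continuous. If $D=R(\bx)$, then
  $\|D_i-D_j\|_\infty=r(x_i,x_j)$ (this is Fr\'echet's embedding). So the
  space $\{x_1,\dots,x_k\}$ embeds isometrically into both $X$ and $\R^k$,
  and $g=\varphi\circ R$. On each of the open sets $\{\mass(\nu)<K\}$ the
  monomial therefore agrees with a function \eqref{TF3} with
  $\chi(a)=(a\wedge K)^m$. Hence it is continuous.

  In general, by Fubini's theorem, each index with $n_i=0$ splits off a
  factor
  \[
    \int\psi_i(\mass(\mu))\dif\nu(\mu)
    =\psi_i(0)\,\mass(\nu)
    +\int\bigl(\psi_i(\mass(\mu))-\psi_i(0)\bigr)\dif\nu(\mu).
  \]
  This factor is continuous, since on $\{\mass(\nu)<K\}$ the last integral
  agrees with a function \eqref{TF2} with $\chi(a)=a\wedge K$. What remains
  is a constant or a monomial of the kind already treated.
\end{proof}

\section{The two-level Gromov-Prokhorov metric}\label{sec:metric}

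In this section we show that $\dGP$ is a complete and separable metric for
which the test functions are continuous. This is the routine part of the
theorem, and the gluing arguments follow \cite{GPW09} and
\cite[Section~4]{Mei20}. The one difference is that we prove definiteness
by an Arzel\`a--Ascoli argument, as is done for compact mm spaces in
\cite{GK11}, instead of deducing it from a reconstruction theorem.

\begin{definition}[Two-level Gromov-Prokhorov distance]
  For m2m spaces $\cX=(X,r,\nu)$ and $\cY=(Y,d,\lambda)$ let
  \[
    \dGP(\cX,\cY):=\inf\dP(\iota_{X**}\nu,\iota_{Y**}\lambda),
  \]
  where the infimum is taken over all Polish metric spaces $Z$ and all
  isometric embeddings $\iota_X\colon X\to Z$ and $\iota_Y\colon Y\to Z$.
\end{definition}

This distance is symmetric, and it is finite by \ref{C4}. Taking $Z=X$
gives
\begin{equation}\label{eq:same}
  \dGP((X,r,\nu),(X,r,\nu'))\le\dP(\nu,\nu').
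\end{equation}

\begin{lemma}[Gluing]\label{lm:glue}
  Let $\cX_n=(X_n,r_n,\nu_n)$, $n=0,1,\dots$, be a finite or infinite
  sequence of m2m spaces. Suppose that for each $n\ge1$ we are given an
  index $\pi(n)<n$ and a number $\eps_n>\dGP(\cX_n,\cX_{\pi(n)})$. Then
  there are isometric embeddings $\iota_n$ of the spaces $X_n$ into one
  Polish metric space $Z$ such that
  \[
    \dP(\iota_{n**}\nu_n,\iota_{\pi(n)**}\nu_{\pi(n)})<\eps_n
    \qquad\text{for all }n\ge1 .
  \]
\end{lemma}
\begin{proof}
  If two metric spaces $W$ and $W'$ both contain a copy of a non-empty
  metric space $X$, extend their metrics to the disjoint union by
  \[
    (w,w')\mapsto\inf_{x\in X}\bigl(r_W(w,x)+r_{W'}(x,w')\bigr).
  \]
  This is a pseudometric. Its metric quotient contains $W$ and $W'$
  isometrically, with the two copies of $X$ identified.

  For each $n\ge1$ choose a Polish metric space $Z_n$ containing copies of
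  $X_n$ and $X_{\pi(n)}$ in which the two measures are at distance less
  than $\eps_n$. Let $W_0=X_0$, and obtain $W_n$ by gluing $Z_n$ to
  $W_{n-1}$ along $X_{\pi(n)}$. Let $Z$ be the completion of the increasing
  union of the $W_n$. It is separable, and the Prokhorov distances are
  unchanged by Lemma~\ref{lm:push}(1).
\end{proof}

\begin{proposition}\label{prp:metric}
  $\dGP$ is a complete and separable metric on $\Mtwo$.
\end{proposition}
\begin{proof}
  Lemma~\ref{lm:glue}, applied to three spaces, yields the triangle
  inequality. An m2m space is at distance $0$ from its image under an
  isometric embedding. Hence $\dGP$ is invariant in each argument, and by
  Remark~\ref{rm:inv} it is a pseudometric on $\Mtwo$.

  \emph{Definiteness.} Suppose that $\dGP(\cX,\cY)=0$, and let $S$ be as in
  Remark~\ref{rm:inv}. Apply Lemma~\ref{lm:glue} with $\cX_0=\cY$,
  $\cX_n=(S,r,\nu)$, $\pi(n)=0$ and $\eps_n=1/n$. We get a Polish metric
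  space $Z\supset Y$ and isometric embeddings $\iota_n\colon S\to Z$ with
  $\iota_{n**}\nu\to\lambda$. If $M_\nu=o$, then $\nu=\mass(\nu)\delta_o$,
  hence $\lambda=\mass(\nu)\delta_o$, and any constant map is an
  equivalence. So assume that $S=\supp\widehat M_\nu$.

  The measures $\iota_{n*}\widehat M_\nu$ converge to $\widehat M_\lambda$
  and are therefore tight. Given $x\in S$ and $\eps>0$, choose a compact
  set $C\subset Z$ with
  $\iota_{n*}\widehat M_\nu(Z\setminus C)<\widehat M_\nu(B(x,\eps))$ for
  all $n$. Then $\iota_n(B(x,\eps))$ meets $C$, so
  $\iota_n(x)\in B(C,\eps)$ for all $n$. Thus the sequence $(\iota_n(x))_n$
  is totally bounded. By a diagonal argument, a subsequence of
  $(\iota_n)_n$ converges on a countable dense subset of $S$. As these maps
  are isometric, the subsequence converges on all of $S$ to an isometric
  embedding $\iota$, and Lemma~\ref{lm:push}(2) gives
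  $\iota_{**}\nu=\lambda$. In particular
  $\iota_*\widehat M_\nu=\widehat M_\lambda$ is concentrated on $Y$. The
  closed set $\iota^{-1}(Y)$ thus has full $\widehat M_\nu$-measure, so it
  equals $S$. Extending $\iota\colon S\to Y$ by a constant on
  $X\setminus S$, we obtain an equivalence between $\cX$ and $\cY$.

  \emph{Completeness.} A Cauchy sequence has a subsequence $(\cX_n)_n$ with
  $\dGP(\cX_n,\cX_{n-1})<2^{-n}$. By Lemma~\ref{lm:glue} with
  $\pi(n)=n-1$, the measures $\iota_{n**}\nu_n$ form a Cauchy sequence in
  $\Mf(\Mf(Z))$. If $\nu$ is its limit, then $\cX_n\to(Z,r_Z,\nu)$ by
  \eqref{eq:same}.

  \emph{Separability.} By \ref{C4} and \eqref{eq:same}, $\Mtwo$ is a
  $1$-Lipschitz image of the separable space
  $\Mf(\Mf(\mathcal{C}([0,1])))$.
\end{proof}

We write $\tp$ for the topology induced by $\dGP$.

\begin{lemma}[Test functions are $\tp$-continuous]\label{lm:easy}
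  We have $\tw\subset\tp$.
\end{lemma}
\begin{proof}
  Let $\dGP(\cX_n,\cX_0)\to0$. By Lemma~\ref{lm:glue} with $\pi(n)=0$, we
  may assume that all $\nu_n$ are two-level measures on the same space $Z$
  and that $\nu_n\to\nu_0$ weakly. Consider a function \eqref{TF3}. The
  bounded function
  \[
    G(\bmu):=\psi(\mass(\bmu))\int\varphi\circ R\dif\bar\bmu^{\otimes\bn}
  \]
  is continuous by \ref{C2} at every $\bmu$ whose components differ from
  $o$. At the remaining points it is continuous because
  $|G|\le\|\varphi\|_\infty|\psi\circ\mass|$ and $\psi\circ\mass$ vanishes
  there. The same two reasons, now with $\chi(0)=0$, show that
  $\nu\mapsto\chi(\mass(\nu))\int G\dif\bar\nu^{\otimes m}$ is continuous
  on $\Mf(\Mf(Z))$. The functions \eqref{TF2} are the case $\varphi=1$, and
  for \eqref{TF1} the claim is clear.
\end{proof}

\section{Approximation by Poisson samples}\label{sec:sampling}

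In this section we prove the two-sample bound. We work on an arbitrary
Polish metric space $E$, since we will need both $E=X$ and $E=\Mf(X)$.

\begin{definition}[Poisson sample]
  Let $\mu\in\Mf(E)$ and $t>0$. Let $N$ be a Poisson variable with mean
  $t\,\mass(\mu)$, and let $x_1,x_2,\dots$ be i.i.d.\ with law $\bar\mu$
  and independent of $N$. The \emph{Poisson sample} of $\mu$ is
  $\mu^{(t)}:=\Xi_t(x_1,\dots,x_N)$; for $\mu=o$ it is $o$. With an
  independent copy $\tilde\mu^{(t)}$ of $\mu^{(t)}$ we define
  \[
    \Delta_t(\mu):=\Ex\rho(\mu^{(t)},\tilde\mu^{(t)})
    +\Bigl(1\wedge\sqrt{\mass(\mu)/t}\Bigr)\in[0,2].
  \]
\end{definition}

Let $p_k(a):=e^{-ta}(ta)^k/k!$, where $t$ is suppressed in the notation.
These functions lie in $\Cb(\R_+)$, their sum over $k\in\N_0$ is $1$, and
$p_k(0)=0$ for $k\ge1$. Conditioning on the sample sizes gives, for bounded
measurable $H$,
\begin{align}
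  \Ex H(\mu^{(t)})&=\sum_{k\ge0}p_k(\mass(\mu))
    \int H(\Xi_t(\bx))\dif\bar\mu^{\otimes k}(\bx),\label{eq:one}\\
  \Ex\rho(\mu^{(t)},\tilde\mu^{(t)})&=\sum_{k,l\ge0}(p_kp_l)(\mass(\mu))
    \int\rho(\Xi_t(\bx),\Xi_t(\by))\dif\bar\mu^{\otimes(k+l)}(\bx,\by),
    \label{eq:two}
\end{align}
where $\bx\in E^k$ and $\by\in E^l$. In particular, these expectations are
measurable in $\mu$.

\begin{proposition}[Two-sample bound]\label{prp:ghost}
  For every $\mu\in\Mf(E)$ we have
  \[
    \Ex\rho(\mu,\mu^{(t)})\le\Delta_t(\mu)\quad\text{for all }t>0,
    \qquad\text{and}\qquad\lim_{t\to\infty}\Delta_t(\mu)=0 .
  \]
\end{proposition}
\begin{proof}
  We first show that for every fixed $\eta\in\Mf(E)$,
  \begin{equation}\label{eq:fixed}
    \rho(\eta,\mu)\le\Ex\rho(\eta,\mu^{(t)})
    +\Bigl(1\wedge\sqrt{\mass(\mu)/t}\Bigr).
  \end{equation}
  Let $0<c<\rho(\eta,\mu)$. There is a closed set $A$ with
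  \[
    \eta(A)>\mu(B(A,c))+c\qquad\text{or}\qquad\mu(A)>\eta(B(A,c))+c .
  \]
  Put $C=B(A,c)$ in the first case and $C=A$ in the second, and let
  $\xi:=|\mu^{(t)}(C)-\mu(C)|$. Then, respectively,
  \[
    \eta(A)>\mu^{(t)}(B(A,c))+c-\xi\qquad\text{or}\qquad
    \mu^{(t)}(A)>\eta(B(A,c))+c-\xi .
  \]
  So \eqref{eq:prok} fails for the pair $\eta,\mu^{(t)}$ whenever
  $0<\eps\le c-\xi$. As $c<1$ and $\rho\ge0$, it follows that
  $\rho(\eta,\mu^{(t)})\ge c-(1\wedge\xi)$. The set $C$ is deterministic,
  so $t\mu^{(t)}(C)$ is a Poisson variable with mean $t\mu(C)$. Hence
  $\Ex\xi^2=\mu(C)/t$, and $\Ex(1\wedge\xi)\le1\wedge\sqrt{\mass(\mu)/t}$.
  Taking expectations and letting $c\nearrow\rho(\eta,\mu)$ proves
  \eqref{eq:fixed}. Integrating \eqref{eq:fixed} over $\eta$ with respect
  to the law of $\tilde\mu^{(t)}$ gives the first assertion.

  For the second we may assume that $\mu\ne o$. As $t\to\infty$, we have
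  $N/t\to\mass(\mu)$ in probability, so $\mu^{(t)}\to\mu$ in probability by
  \ref{C3}. Therefore
  $\Ex\rho(\mu^{(t)},\tilde\mu^{(t)})\le2\,\Ex\rho(\mu,\mu^{(t)})\to0$.
\end{proof}

\section{Equivalence of the two topologies}\label{sec:equiv}

We now apply the two-sample bound twice. Sampling points from the measures
$\mu$ takes us from point functions to measure functions. Sampling measures
from $\nu$ then takes us from measure functions to the metric $\dGP$. In
this section continuity on $\Mtwo$ always refers to $\tw$.

\begin{proposition}[Integrals of measure functions]\label{prp:first}
  For every measure function $F$ of order $m$, the function
  $I(\cX):=\int F\dif\nu^{\otimes m}$ is continuous.
\end{proposition}
\begin{proof}
  We may assume that $m\ge1$. Using independent Poisson samples, put
  \[
    I_t(\cX):=\int\Ex F(\mu_1^{(t)},\dots,\mu_m^{(t)})
      \dif\nu^{\otimes m}(\bmu),\qquad
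    e_t(\cX):=m\,\mass(\nu)^{m-1}\int\Delta_t\dif\nu .
  \]
  The Lipschitz property of $F$ and Proposition~\ref{prp:ghost} give
  $|I-I_t|\le e_t$, and $e_t\to0$ pointwise by dominated convergence. By
  Lemma~\ref{lm:squeeze}(1) it remains to show that $I_t$ and $e_t$ are
  continuous for fixed $t$.

  For $\bn\in\N_0^m$ and $k,l\in\N_0$ define
  \[
    g_{\bn}(\bx_1,\dots,\bx_m):=F(\Xi_t(\bx_1),\dots,\Xi_t(\bx_m)),\qquad
    g_{k,l}(\bx,\by):=\rho(\Xi_t(\bx),\Xi_t(\by)),
  \]
  where $\bx_i\in X^{n_i}$, $\bx\in X^k$ and $\by\in X^l$. These are point
  functions: they are continuous by \eqref{eq:atoms}, and they are
  unchanged by isometric embeddings because $F$ and $\rho$ are. By
  \eqref{eq:one} and \eqref{eq:two},
  \begin{align*}
    I_t(\cX)&=\sum_{\bn\in\N_0^m}\int\prod_{i=1}^mp_{n_i}(\mass(\mu_i))
      \int g_{\bn}\dif\bar\bmu^{\otimes\bn}\dif\nu^{\otimes m}(\bmu),\\
    \int\Ex\rho(\mu^{(t)},\tilde\mu^{(t)})\dif\nu(\mu)
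      &=\sum_{k,l\ge0}\int(p_kp_l)(\mass(\mu))
      \int g_{k,l}\dif\bar\mu^{\otimes(k+l)}\dif\nu(\mu).
  \end{align*}
  Every summand is a non-negative monomial, and so is continuous by
  Lemma~\ref{lm:mono}. Replacing the point functions by $1$ gives larger
  monomials, whose sums are the continuous functions $\mass(\nu)^m$ and
  $\mass(\nu)$. Both series are therefore continuous by
  Lemma~\ref{lm:squeeze}(2). Finally,
  $\int(1\wedge\sqrt{\mass(\mu)/t})\dif\nu(\mu)$ is a monomial as well.
  Thus $I_t$ and $e_t$ are continuous.
\end{proof}

\begin{theorem}[Meizis]\label{th:main}
  The distance $\dGP$ is a complete and separable metric on $\Mtwo$, and it
  induces the two-level Gromov-weak topology. In particular, $(\Mtwo,\tw)$
  is a Polish space, and two m2m spaces are equivalent if and only if all
  test functions in $\cT$ agree on them.
\end{theorem}
\begin{proof}
  In view of Proposition~\ref{prp:metric} and Lemma~\ref{lm:easy}, we have
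  to show that $\tp\subset\tw$. Fix $\cY\in\Mtwo$. We prove that
  \[
    h(\cX):=1\wedge\dGP(\cY,\cX)
  \]
  is continuous. Let $\nu^{(t)}$ be the Poisson sample of $\nu$ on the
  space $E=\Mf(X)$, and put $h_t(\cX):=\Ex h((X,r,\nu^{(t)}))$. By
  \eqref{eq:same} and the triangle inequality, $h((X,r,\cdot\,))$ is
  $1$-Lipschitz with respect to $\rho$. So Proposition~\ref{prp:ghost}
  gives
  \[
    |h(\cX)-h_t(\cX)|\le\Delta_t(\nu)\xrightarrow{t\to\infty}0 .
  \]
  By Lemma~\ref{lm:squeeze}(1) it remains to show that $h_t$ and
  $\cX\mapsto\Delta_t(\nu)$ are continuous for fixed $t$.

  For $\bmu\in\Mf(X)^k$ and $\bet\in\Mf(X)^l$ define
  \[
    F_k(\bmu):=h((X,r,\Xi_t(\bmu))),\qquad
    F_{k,l}(\bmu,\bet):=\rho(\Xi_t(\bmu),\Xi_t(\bet)).
  \]
  These are measure functions. Indeed, the Lipschitz bound follows from
  \eqref{eq:atoms} on the space $\Mf(X)$. They are unchanged by isometric
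  embeddings because $h$ is invariant and $\iota_{**}$ is isometric. By
  \eqref{eq:one} and \eqref{eq:two},
  \begin{align*}
    h_t(\cX)&=\sum_{k\ge0}e^{-t\mass(\nu)}\frac{t^k}{k!}
      \int F_k\dif\nu^{\otimes k},\\
    \Ex\rho(\nu^{(t)},\tilde\nu^{(t)})
      &=\sum_{k,l\ge0}e^{-2t\mass(\nu)}\frac{t^{k+l}}{k!\,l!}
      \int F_{k,l}\dif\nu^{\otimes(k+l)} .
  \end{align*}
  The summands are non-negative, and they are continuous by
  Proposition~\ref{prp:first}. They are bounded by the continuous functions
  $p_k(\mass(\nu))$ and $(p_kp_l)(\mass(\nu))$, which in each case sum
  to $1$. Both series are therefore continuous by
  Lemma~\ref{lm:squeeze}(2). The remaining term of $\Delta_t(\nu)$ is a
  continuous function of $\mass(\nu)$.

  Thus $h$ is continuous, and the balls $\{h<\eps\}$ with $0<\eps<1$ are
  $\tw$-open. As $\cY$ varies they form a base of $\tp$, so the two
  topologies coincide. In particular $\tw$ is Hausdorff, which means that
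  the functions generating it separate points.
\end{proof}

\begin{remark}[The one-level case]
  On the spaces $(X,r,\delta_\mu)$ with a probability measure $\mu$, the
  test functions reduce to the polynomials of \cite{GPW09}. Moreover,
  $\dGP$ reduces to the Gromov-Prokhorov metric, because
  $\dP(\delta_\mu,\delta_\eta)=\rho(\mu,\eta)$. So the proof above also
  gives the equivalence of the Gromov-weak and the Gromov-Prokhorov
  topology, together with Gromov's reconstruction theorem.
\end{remark}

\end{document}
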